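\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remarks}{Remarks}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{c}}
\newcommand{\mt}{\mathrm{m}}

\title{The allelic partition of a Galton--Watson tree\\ by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Galton--Watson tree with neutral mutations, Bertoin determined the joint law of the size and the number of alleles, and the law of the allelic tree with its cluster sizes. We give a short self-contained proof of these formulas, valid for every reproduction law. It rests on the fact that $n$ numbered individuals, with $n-1$ places for children between them, can be assembled into a tree in $(n-1)!$ ways. No random walk encoding, ballot theorem or generating function is needed.
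\end{abstract}

\noindent\emph{Key words.} Branching process, neutral mutations, allelic partition, double counting.

\section{Introduction}

Suppose that in a Galton--Watson population each child is either a clone, which inherits the allele of its parent, or a mutant, which receives an allele never seen before. Mutations are neutral: the pair formed by the numbers of clone-children and mutant-children has the same law $\pi$ for every individual. Grouping individuals by allele cuts the genealogical tree into clusters, and these clusters are themselves the vertices of a tree, the \emph{allelic tree}. Early work on such models includes Griffiths and Pakes \cite{GP} and Ta\"{\i}b \cite{Taib}.

The main result of Bertoin \cite[Theorem 1]{B09} expresses three laws through the convolution powers of $\pi$. They concern the population size together with the number of alleles, the size of the ancestor's cluster together with its number of mutant-children, and the allelic tree with its cluster sizes. This extends the formula of Otter \cite{Otter} and Dwass \cite{Dwass} for the total progeny. Our purpose is to give a simpler proof of the whole theorem.

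The proofs known to us first translate the problem and then apply a theorem which solves the translated problem. In \cite{B09}, a depth-first search adapted to mutations turns trees and clusters into first passages of two random walks, to which the ballot theorem is applied. For the second of the three laws, Bertoin \cite[Proposition 1]{B10} later used a functional equation and Lagrange inversion, and Janson, Riordan and Warnke \cite[Section 2.1]{JRW} used an exploration and the cycle lemma. The induction of van der Hofstad and Keane \cite{HK} for the hitting time theorem offers a substitute for the ballot theorem. It requires the formula to be known beforehand, for all starting points of the walk, and verifies it by exchangeability.

We dispense with both stages. A planar tree with $n$ vertices can be numbered in $n!$ ways. On the other hand, $n$ numbered individuals with $n-1$ places for children can be joined into a tree in $(n-1)!$ ways, since the $r$th place always has $n-r$ possible occupants. The quotient is the factor $1/n$ in Bertoin's formulas. This count, applied to all children and then to clone-children only, gives the first two laws. The third follows because different clusters involve different independent variables.

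The count has clear antecedents. It is equivalent to the classical enumeration of planar trees with prescribed degrees, and Pitman \cite{P98} has shown how enumerations of labelled and planar forests lead to the Otter--Dwass formula. The idea of adding edges one at a time, with a number of choices that does not depend on the past, comes from Pitman's proof of Cayley's formula \cite{P99}. The rule by which we fill the places is that of the grabbing particles of Bertoin, Sidoravicius and Vares \cite{BSV}. They show that it produces a uniform forest, and then use the ballot theorem to identify a conditioned Galton--Watson forest. What we add is the observation that counting the runs of this procedure, with the offspring pairs kept as marks, proves the theorem of \cite{B09} directly.

\section{Allelic clusters in a Galton--Watson tree}

This section fixes the notation and records the probability of observing a given tree or given clusters.

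\subsection{The model}

Let $\pi$ be any probability measure on $\ZZ_+^2$, where $\ZZ_+=\{0,1,\ldots\}$. We write the elements of $\ZZ_+^2$ as $x=(x^{\cl},x^{\mt})$ and put $x^+=x^{\cl}+x^{\mt}$. Let $\UU$ be the set of finite words of positive integers, and let $(\xi_u:u\in\UU)$ be independent variables with law $\pi$, realized as the coordinates of a product space.

The ancestor, called Eve, is the empty word $\varnothing$. The children of an individual $u$ are the words $uj$ with $1\le j\le \xi_u^+$. The first $\xi_u^{\cl}$ of them are clones and the others are mutants. The tree $\TT$ consists of Eve and her descendants. We count Eve as a mutant, so that the number of alleles is the number of mutants,
\[
A=1+\sum_{u\in\TT}\xi_u^{\mt}.
\]
The variables $|\TT|$ and $A$ are called $T_1^{(+)}$ and $A_1$ in \cite{B09}.

The \emph{cluster} of a mutant consists of that mutant and of the descendants reached from it through clone-children only. The \emph{kind} of a mutant is the number of mutants among its strict ancestors. As in \cite{B09}, mutants are ranked by kind, and lexicographically within each kind. In particular,
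\begin{equation}\label{order}
\text{every mutant is ranked after its mutant ancestors.}
\end{equation}
We write $\CC_j$ for the cluster of the $j$th mutant, and
\[
M_j=\sum_{u\in\CC_j}\xi_u^{\mt}
\]
for the number of its mutant-children. An event involving $\CC_j$ is understood to include the existence of a $j$th mutant.

\subsection{Shapes and their weights}

Let $\sigma$ be one of the symbols $+$ and $\cl$. A \emph{$\sigma$-shape} is a finite planar rooted tree $t$ with a mark $x_u\in\ZZ_+^2$ at each vertex $u$, such that $u$ has exactly $x_u^\sigma$ children. Its vertices are named by words: the root is $\varnothing$ and the $j$th child of $u$ is $uj$. Set
\[
w(t)=\prod_{u\in t}\pi(x_u),\qquad m(t)=\sum_{u\in t}x_u^{\mt}.
\]

Mark each individual $u$ by $\xi_u$. When finite, $\TT$ is then a $+$-shape and $\CC_1$ is a $\cl$-shape. Each of them equals a given shape $t$ of its type if and only if $\xi_u=x_u$ for all $u\in t$. Hence
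\begin{equation}\label{weight}
\PP(\TT=t)=w(t)\ \text{ for $+$-shapes},\qquad
\PP(\CC_1=t)=w(t)\ \text{ for $\cl$-shapes}.
\end{equation}
Similarly, we say that the cluster of a mutant $v$ has the $\cl$-shape $t$ when $\xi_{vu}=x_u$ for all $u\in t$. That cluster is then $\{vu:u\in t\}$. The branching property takes the following form.

\begin{lemma}\label{product}
Let $t_1,\ldots,t_k$ be $\cl$-shapes with $m(t_1)+\cdots+m(t_j)\ge j$ for $1\le j<k$. Then
\[
\PP(\CC_i\text{ has shape }t_i\text{ for all }i\le k)=w(t_1)\cdots w(t_k).
\]
\end{lemma}

\begin{proof}
Let $E_j$ be the event that $\CC_i$ has shape $t_i$ for all $i\le j$. We check by induction that on $E_j$ the union $\CC_1\cup\cdots\cup\CC_j$ is a deterministic set $D$, that $E_j$ amounts to prescribing $(\xi_u:u\in D)$, and that $\PP(E_j)=w(t_1)\cdots w(t_j)$. The case $j=1$ has just been seen.

Let $j<k$ and work on $E_j$. The members of $D$ have at least $j$ mutant-children, whereas $D$ contains only $j-1$ mutants other than Eve. So some of these children lie outside $D$. Let $v$ be the first of those in the ranking; it is determined by the prescribed values. A line of descent can leave $D$ only through a mutant-child, so $v$ is the $(j+1)$th mutant by \eqref{order}. Thus, with $x_u$ denoting the marks of $t_{j+1}$,
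\[
E_{j+1}=E_j\cap\{\xi_{vu}=x_u\text{ for all }u\in t_{j+1}\}.
\]
By \eqref{order} again, $D$ contains the ancestors of its members, and hence no word of the form $vu$. The two events on the right are therefore independent, and the second has probability $w(t_{j+1})$.
\end{proof}

\section{Some consequences of a counting lemma}

A \emph{numbering} of a shape with $n$ vertices is a bijection from its vertices to $\{1,\ldots,n\}$. Each such shape gives $n!$ distinct numbered shapes. We now count numbered shapes according to their marks.

\begin{lemma}\label{count}
Let $x_1,\ldots,x_n\in\ZZ_+^2$. The number of numbered $\sigma$-shapes with $n$ vertices in which vertex $i$ has mark $x_i$ for every $i$ is $(n-1)!$ if
\[
x_1^\sigma+\cdots+x_n^\sigma=n-1,
\]
and is $0$ otherwise.
\end{lemma}

\begin{proof}
The condition is necessary because every vertex but the root is a child. Assume that it holds, and give each vertex $i$ the \emph{places} $(i,j)$, $1\le j\le x_i^\sigma$. There are $n-1$ places in all. Specifying a numbered shape means putting in each place $(i,j)$ a vertex, the $j$th child of $i$, so that no vertex is placed twice and none becomes its own ancestor. Indeed, exactly one vertex then remains unplaced, and following parents from any vertex leads to it.

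Fill the places one at a time, in any fixed order. When $r-1$ places have been filled, the vertices form a forest of $n-r+1$ trees, whose roots are the unplaced vertices. The $r$th place belongs to one of these trees, and its possible occupants are exactly the roots of the other $n-r$. The total number of choices is therefore $\prod_{r=1}^{n-1}(n-r)=(n-1)!$.
\end{proof}

\begin{example}
Let $n=3$, and let vertices $1$ and $2$ have one place each. If the place of $1$ receives $2$, then that of $2$ must receive $3$. If it receives $3$, then that of $2$ must receive $1$. We obtain the two trees $1\to2\to3$ and $2\to1\to3$. The root is not chosen in advance, so the construction never gets stuck. This is why no condition of ballot type appears.
\end{example}

\subsection{Law of the allelic tree}

Denote the $n$th convolution power of $\pi$ by
\[
\pi^{*n}_{k,\ell}=\sum_{x_1+\cdots+x_n=(k,\ell)}\pi(x_1)\cdots\pi(x_n).
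\]
We can now state and prove Theorem 1 of \cite{B09}.

\begin{theorem}\label{main}
\textup{(i)} For $1\le k\le n$,
\[
\PP(|\TT|=n,\ A=k)=\frac1n\,\pi^{*n}_{n-k,k-1}.
\]

\textup{(ii)} For $n\ge1$ and $\ell\ge0$,
\[
\PP(|\CC_1|=n,\ M_1=\ell)=\frac1n\,\pi^{*n}_{n-1,\ell}.
\]

\textup{(iii)} Let $k\ge1$, $n_1,\ldots,n_k\ge1$ and $\ell_1,\ldots,\ell_k\ge0$ be integers with $\ell_1+\cdots+\ell_j>j-1$ for $1\le j<k$. Then
\[
\PP(|\CC_i|=n_i\text{ and }M_i=\ell_i\text{ for all }i\le k)
=\prod_{i=1}^k\frac1{n_i}\,\pi^{*n_i}_{n_i-1,\ell_i}.
\]
\end{theorem}

\begin{remarks}
1. The process in \cite{B09} is critical or subcritical. No assumption on $\pi$ is needed here, since all the events above are described by finite shapes.

2. In \cite{B09}, Eve is the first of a sequence of ancestors, and the ranking of clusters continues into the other trees once hers is exhausted. The proof of Lemma~\ref{product} shows that on the event in (iii) the first $k$ clusters lie in the tree of Eve, so the two statements agree.
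\end{remarks}

\begin{proof}
Sum the weights of all numbered $\sigma$-shapes with $n$ vertices and $m(t)=\ell$. Grouping them by underlying shape on the left, and by sequence of marks on the right, we get from Lemma~\ref{count}
\begin{equation}\label{double}
n!\sum_{|t|=n,\ m(t)=\ell}w(t)
=(n-1)!\sum_{\substack{x_1^\sigma+\cdots+x_n^\sigma=n-1\\ x_1^{\mt}+\cdots+x_n^{\mt}=\ell}}\pi(x_1)\cdots\pi(x_n).
\end{equation}

For (i), take $\sigma=+$ and $\ell=k-1$. By \eqref{weight}, the sum on the left is $\PP(|\TT|=n,\,A=k)$. The sum on the right is $\pi^{*n}_{n-k,k-1}$.

For (ii), take $\sigma=\cl$. The two sums are now $\PP(|\CC_1|=n,\,M_1=\ell)$ and $\pi^{*n}_{n-1,\ell}$.

For (iii), sum the identity of Lemma~\ref{product} over all $\cl$-shapes $t_1,\ldots,t_k$ with $|t_i|=n_i$ and $m(t_i)=\ell_i$. The sum factorizes, and \eqref{double} evaluates each factor.
\end{proof}

\subsection{The partition for a given size and number of alleles}

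We close with a by-product of the freedom to fill the places in any order. When $\TT$ is finite, number its individuals uniformly at random, and let $\Pi$ be the partition of $\{1,\ldots,|\TT|\}$ into clusters. The next statement is the version for unordered clusters of \cite[Corollary 2]{B09}, which is obtained there by two further uses of the ballot theorem.

\begin{corollary}
Suppose that $\pi^{*n}_{n-k,k-1}>0$, and let $B$ be a partition of $\{1,\ldots,n\}$ into blocks $B_1,\ldots,B_k$ of sizes $n_1,\ldots,n_k$. Then
\[
\PP\bigl(\Pi=B\bigm||\TT|=n,\ A=k\bigr)
=\frac{(k-1)!}{(n-1)!\,\pi^{*n}_{n-k,k-1}}
\sum_{\ell_1+\cdots+\ell_k=k-1}\ \prod_{i=1}^k(n_i-1)!\,\pi^{*n_i}_{n_i-1,\ell_i}.
\]
\end{corollary}

\begin{proof}
A numbered $+$-shape with marks $x_1,\ldots,x_n$ occurs with probability $\pi(x_1)\cdots\pi(x_n)/n!$. Its clusters can be the blocks of $B$ only if the marks in each $B_i$ add up to a pair $(n_i-1,\ell_i)$, with $\ell_1+\cdots+\ell_k=k-1$. Fix such marks, and fill first the places for clones so that each block becomes a tree. By Lemma~\ref{count} there are $\prod_i(n_i-1)!$ ways to do so. The $k-1$ places for mutants then join these $k$ trees, with $k-r$ choices for the $r$th place, hence in $(k-1)!$ ways. Sum over the marks and divide by the probability in Theorem~\ref{main}(i).
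\end{proof}

\end{document}
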